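\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}[1]{\mathbf{Gr}\text{-}#1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\Sg}{\mathsf{S}^{\mathrm{gr}}}
\newcommand{\GP}{\mathsf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}

\title[The equivalence theorem for Zhang twists]{A direct proof of the equivalence theorem\\ for Zhang twists of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

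\subjclass[2020]{20M30, 20M18, 22A22, 16W50}
\keywords{Zhang twist, graded monoid, graded act, ample groupoid, Stone duality, Steinberg algebra}

\begin{document}

\begin{abstract}
Hazrat, Mesyan, and Steinberg proved that two graded monoids are Zhang twists of each other exactly when their categories of graded sets admit an equivalence matching the shifts of the regular acts. We give a short proof from the definitions, in which the twisting identity is the statement that the equivalence respects composition. Separately, we give short proofs of their results on Stone duality and Steinberg algebras, the former with a necessary correction.
\end{abstract}

\maketitle

\section{Introduction}

A graded algebra is not determined by its category of graded modules. Building on a construction of Artin, Tate, and Van den Bergh~\cite{ATV}, Zhang~\cite{Zhang} introduced twisting systems to describe this ambiguity. He showed that two graded algebras are twists of each other precisely when there is an equivalence of their graded module categories that matches the shifts of the regular modules. Sierra~\cite{Sierra} simplified the proof, and Liu Lopez and Walton~\cite{LW} carried the result over to additive monoidal categories. Recently Hazrat, Mesyan, and Steinberg~\cite{HMS} developed twisting for semigroups and groupoids. Their main theorem on graded acts~\cite[Theorem 2.34]{HMS} says that, for monoids $S$ and $T$ graded by a group $\Gamma$,
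\[
T\cong S^{\tau} \text{ for some } \tau \quad\Longleftrightarrow\quad \Gr{S}\simeq\Gr{T}, \text{ with } S(\alpha)\mapsto T(\alpha) \text{ for all } \alpha\in\Gamma .
\]
The purpose of this note is to prove this directly (Theorem~\ref{main}), with no preliminary lemmas.

The substance of the theorem is the construction of a twist from an equivalence, for which we know of two earlier routes. In~\cite{Zhang,LW,HMS} the algebra or monoid is first rebuilt as a graded endomorphism object. The product in that object involves the shift functors, with which the equivalence need not commute, and the main computation keeps track of the discrepancy. Sierra instead passes to the $\Gamma$-algebra of morphisms between all pairs of shifts. To return from there to twists, she introduces principal maps and their compressions, and proves that principal maps correspond to twisting systems~\cite[Section 3 and Proposition 4.2]{Sierra}.

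Like Sierra, we treat all pairs of shifts alike, but we build no intermediate object. A morphism between two shifts of a monoid is left multiplication by an element, so an equivalence matches the elements of $T$ with those of $S$, once for each $\alpha\in\Gamma$. These matchings already form the twist. Functoriality gives a single identity, whose case $\alpha=\varepsilon$ is the twisted product and whose general case is the twisting axiom. For the other implication, one reversible substitution replaces the theory of inverse and composite twists used in~\cite{HMS}. The ingredients are old: the twisted action is Zhang's, the description of morphisms is the Yoneda lemma, and identity~\eqref{key} below appears in~\cite[Proposition 2.8]{Zhang} and~\cite[Proposition 2.33]{HMS}. Our contribution is to reach that identity in one step, so that endomorphism semigroups, shift functors, principal maps, and Morita theory all drop out.

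Section~\ref{semigroups} contains the definitions and the entire proof of the main theorem. The remaining sections are supplementary, and treat two other theorems of~\cite{HMS}. In Section~\ref{groupoids} we prove the correspondence between twists on ample groupoids and twists on their inverse semigroups, and show that one condition in its original statement has to be dropped. In Section~\ref{algebras} we deduce that twisting commutes with forming Steinberg algebras. No result of~\cite{HMS} is assumed anywhere.

\section{Semigroups}\label{semigroups}

\subsection{Twisted semigroups}

Fix a group $\Gamma$ with identity $\varepsilon$. A \emph{graded set} is a set $X$ with a base point $0$, written as a union of subsets $X_\alpha$ ($\alpha\in\Gamma$) such that $X_\alpha\cap X_\beta=\{0\}$ whenever $\alpha\neq\beta$. A function $f:X\to Y$ is \emph{graded} if $f(X_\alpha)\subseteq Y_\alpha$ for all $\alpha$. A \emph{graded semigroup} is a semigroup $S$ with zero, graded as a set with base point $0$, in which $S_\alpha S_\beta\subseteq S_{\alpha\beta}$. Its idempotents form a subset $E(S)$ of $S_\varepsilon$. Isomorphisms of graded semigroups are understood to be graded.

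\begin{definition}[{\cite{Zhang,HMS}}]
A \emph{Zhang twist} on a graded semigroup $S$ is a family $\tau$ of graded bijections $\tau_\alpha:S\to S$ ($\alpha\in\Gamma$) such that
\begin{equation}\label{twist}
\tau_\alpha(s\tau_\beta(t))=\tau_\alpha(s)\tau_{\alpha\beta}(t)\qquad(\alpha,\beta\in\Gamma,\ s\in S_\beta,\ t\in S).
\end{equation}
The \emph{twisted semigroup} $S^\tau$ is the graded set $S$ with the product $s*t:=s\tau_\beta(t)$, for $s\in S_\beta$.
\end{definition}

Multiplying \eqref{twist} on the left by an element of $S_\alpha$ shows that $*$ is associative. Taking $s=0$ and $t=\tau_{\alpha\beta}\inv(0)$ shows that $\tau_\alpha(0)=0$, so $\tau_\alpha$ permutes each $S_\beta$.

\subsection{Acts}

By an \emph{operation} on a graded set $X$ we mean a function $X\times S\to X$ with $X_\alpha S_\beta\subseteq X_{\alpha\beta}$ and $x0=0=0s$. It is an \emph{action} if $(xs)t=x(st)$ for all $x,s,t$, and it is \emph{unitary} if $XS=X$. The category $\Gr{S}$ consists of the graded sets with a unitary action, and the graded functions $f$ satisfying $f(xs)=f(x)s$. It has $\{0\}$ as a zero object. The \emph{shift} $X(\alpha)$ is $X$ with the same action and the grading $X(\alpha)_\beta:=X_{\alpha\beta}$.

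\begin{theorem}\label{main}
Let $S$ and $T$ be $\Gamma$-graded monoids. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] $T\cong S^\tau$ for some Zhang twist $\tau$ on $S$.
\item[$(2)$] There is an equivalence $\F:\Gr{S}\to\Gr{T}$ with $\F(S(\alpha))\cong T(\alpha)$ for all $\alpha\in\Gamma$.
\end{enumerate}
When they hold, $\F$ can be chosen to be an isomorphism of categories.
\end{theorem}

\begin{proof}
Write $P_\alpha:=S(\alpha\inv)$ and $Q_\alpha:=T(\alpha\inv)$, so that the elements of $S_\beta$ have degree $\alpha\beta$ in $P_\alpha$, and likewise for $T$.

\smallskip

$(2)\Rightarrow(1)$ The morphisms $P_{\alpha\beta}\to P_\alpha$ are exactly the left multiplications $\lambda_s$ with $s\in S_\beta$, where $s$ is recovered as the image of $1$. The same holds for $T$. Choose isomorphisms $\eta_\alpha:\F(P_\alpha)\to Q_\alpha$. As $\F$ is fully faithful, the equation
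\[
\F(\lambda_{\tau_\alpha(t)})=\eta_\alpha\inv\,\lambda_t\,\eta_{\alpha\beta}\qquad(t\in T_\beta)
\]
defines a bijection $\tau_\alpha:T_\beta\to S_\beta$, for all $\alpha$ and $\beta$. Equivalences preserve zero morphisms, so these bijections send $0$ to $0$, and combine into graded bijections $\tau_\alpha:T\to S$. For $t\in T_\beta$ and $u\in T_\gamma$ we have
\[
\F(\lambda_{\tau_\alpha(t)}\lambda_{\tau_{\alpha\beta}(u)})
=(\eta_\alpha\inv\lambda_t\eta_{\alpha\beta})(\eta_{\alpha\beta}\inv\lambda_u\eta_{\alpha\beta\gamma})
=\eta_\alpha\inv\lambda_{tu}\eta_{\alpha\beta\gamma},
\]
which means that $\tau_\alpha(tu)=\tau_\alpha(t)\tau_{\alpha\beta}(u)$.

Now identify $T$ with $S$, as graded sets, by means of $\tau_\varepsilon$, and write $*$ for the product of $T$. Then $\tau_\varepsilon$ is the identity function, and the last equation reads
\begin{equation}\label{key}
\tau_\alpha(s*t)=\tau_\alpha(s)\tau_{\alpha\beta}(t)\qquad(s\in S_\beta,\ t\in S).
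\end{equation}
For $\alpha=\varepsilon$ this says that $s*t=s\tau_\beta(t)$, and substituting that back into \eqref{key} gives \eqref{twist}. So $\tau$ is a Zhang twist, and $T=S^\tau$.

\smallskip

$(1)\Rightarrow(2)$ We may assume that $T=S^\tau$, and then \eqref{key} is a restatement of \eqref{twist}. Since $\tau_\alpha$ permutes each $S_\beta$ and fixes $0$, the substitution
\[
x\star s:=x\tau_\alpha(s)\qquad(x\in X_\alpha,\ s\in S)
\]
is a bijection from the operations of $S$ on a graded set $X$ to those of $T$. For $x\in X_\alpha$, $s\in S_\beta$, and $t\in S$, equation \eqref{key} gives
\[
(x\star s)\star t=(x\tau_\alpha(s))\tau_{\alpha\beta}(t),\qquad
x\star(s*t)=x(\tau_\alpha(s)\tau_{\alpha\beta}(t)).
\]
Here $(\tau_\alpha(s),\tau_{\alpha\beta}(t))$ runs over all of $S_\beta\times S$, so $\star$ is an action of $T$ if and only if the original operation is an action of $S$. Also $x\star T=xS$, so one is unitary if and only if the other is, and a graded function commutes with one if and only if it commutes with the other. Thus $\F(X):=(X,\star)$ and $\F(f):=f$ define an isomorphism $\Gr{S}\to\Gr{T}$. Finally, in $\F(P_\alpha)$ the right side of \eqref{key} is $\tau_\alpha(s)\star t$, so $\tau_\alpha:Q_\alpha\to\F(P_\alpha)$ is an isomorphism.
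\end{proof}

\begin{remark}
The same argument proves Zhang's theorem for unital graded algebras over a commutative ring $K$ and $K$-linear equivalences. One takes operations to be bilinear, and extends the bijections $\tau_\alpha$ linearly from the homogeneous components.
\end{remark}

\section{Groupoids}\label{groupoids}

\subsection{Twisted ample groupoids}

Let $\G$ be an \emph{ample} groupoid, that is, an \'etale groupoid with Hausdorff unit space $\G^0$ and a base of compact open bisections. Denote its domain and range maps by $\dom$ and $\ran$. Suppose that $\G$ is \emph{graded}, by a continuous functor to the discrete group $\Gamma$ with fibers $\G_\alpha$. The compact open bisections that lie in a single fiber form a base for the topology. Under setwise multiplication they also form a graded inverse semigroup $\Sg(\G)$, whose idempotents are the compact open subsets of $\G^0$. Moreover, $U\subseteq V$ in $\Sg(\G)$ if and only if $U=eV$ for some idempotent $e$. See~\cite{Paterson,HM} for these standard facts.

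\begin{definition}[{\cite[Definition 3.1]{HMS}}]
A \emph{Zhang twist} on $\G$ is a family of homeomorphisms $\tau_\alpha:\G\to\G$ ($\alpha\in\Gamma$), preserving each $\G_\beta$, such that
\begin{enumerate}
\item[(G1)] the $\tau_\alpha$ restrict to an action of $\Gamma$ on $\G^0$;
\item[(G2)] each $\tau_\alpha$ commutes with $\dom$ and $\ran$;
\item[(G3)] $\tau_\alpha(a\tau_\beta(b))=\tau_\alpha(a)\tau_{\alpha\beta}(b)$ whenever $a\in\G_\beta$ and $a\tau_\beta(b)$ is defined.
\end{enumerate}
The \emph{twisted groupoid} $\G^\tau$ is the graded space $\G$, with range map $\ran$, domain map $\dom^\tau(a):=\tau_\beta\inv(\dom(a))$, and product $a*b:=a\tau_\beta(b)$, for $a\in\G_\beta$.
\end{definition}

Conditions (G1) and (G2) alone imply that
\begin{equation}\label{defined}
a\tau_\beta(b)\text{ is defined}\iff\tau_\alpha(a)\tau_{\alpha\beta}(b)\text{ is defined}.
\end{equation}
We call a Zhang twist on a graded inverse semigroup $S$ \emph{$E$-algebraic} if it restricts to an action of $\Gamma$ on $E(S)$.

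For such a twist, and for any twist on $\G$, the map $\tau_\varepsilon$ is the identity. Indeed, as in~\cite[Lemma 2.13]{HMS}, given $x$ put $y:=\tau_\varepsilon(x)$ and $e:=yy\inv$. Then $\tau_\varepsilon(y)=\tau_\varepsilon(e\tau_\varepsilon(x))=e\tau_\varepsilon(x)=y$, and so $y=x$ by injectivity.

\begin{proposition}\label{images}
Let $\tau$ be a Zhang twist on a graded ample groupoid $\G$. Then $\G^\tau$ is a graded ample groupoid, the maps $U\mapsto\tau_\alpha(U)$ form an $E$-algebraic Zhang twist on $\Sg(\G)$, and $\Sg(\G^\tau)=\Sg(\G)^\tau$.
\end{proposition}

\begin{proof}
By (G1) and (G2), $a*b$ is defined exactly when $\dom^\tau(a)=\ran(b)$, and then it has range $\ran(a)$ and domain $\dom^\tau(b)$. The product is associative by (G3), and the elements of $\G^0$ act as identities. Each $a\in\G_\beta$ has the right inverse $\tau_\beta\inv(a\inv)$, so the category $\G^\tau$ is a groupoid. On each clopen set $\G_\beta$ the formulas for the operations are continuous, and $\dom^\tau$ is $\dom$ followed by a homeomorphism. Hence $\G^\tau$ is ample, and has the same homogeneous compact open bisections as $\G$.

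By (G2), each $\tau_\alpha$ permutes these bisections. The permutations satisfy \eqref{twist} by (G3) and \eqref{defined}, and form an $E$-algebraic twist by (G1). Finally, the product of $U\subseteq\G_\beta$ and $V$ in $\G^\tau$ is $U\tau_\beta(V)$ by definition.
\end{proof}

\subsection{Duality}

The next result is the corrected form of~\cite[Theorem 3.11]{HMS}. The recovery of points from ultrafilters in its proof is the usual one from Stone duality~\cite{Lawson}. We check the axioms on points, which avoids any multiplication of ultrafilters.

\begin{theorem}\label{duality}
Let $\G$ be a graded Hausdorff ample groupoid, and $S:=\Sg(\G)$. Then Proposition~\ref{images} gives a bijection from the Zhang twists on $\G$ to the $E$-algebraic Zhang twists on $S$.
\end{theorem}

\begin{proof}
A homeomorphism of a Hausdorff space is determined by its effect on a base, which gives injectivity. So let $\tau$ be an $E$-algebraic twist on $S$. For $e\in E(S)$ and $U\in S_\beta$, taking $(s,t)$ in \eqref{twist} to be $(e,U)$, and then $(U,\tau_\beta\inv(e))$, gives
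\begin{equation}\label{sides}
\tau_\alpha(eU)=\tau_\alpha(e)\tau_\alpha(U),\qquad\tau_\alpha(Ue)=\tau_\alpha(U)\tau_\alpha(e).
\end{equation}
Since $\tau_\alpha$ permutes $E(S)$, the first equation makes it an automorphism of the poset $(S,\subseteq)$. By compactness, the members of a proper filter on $S$ have a common point. So the ultrafilters are precisely the sets $\{U\in S\mid a\in U\}$, one for each $a\in\G$. Therefore $\tau_\alpha$ is induced by a permutation of $\G$, which we also call $\tau_\alpha$. It is a graded homeomorphism, because it permutes each $S_\beta$. Condition (G1) holds because $E(S)$ is a base for $\G^0$.

For $a\in U\in S$ and $e\in E(S)$, equation \eqref{sides} shows that
\[
\ran(a)\in e\iff a\in eU\iff\tau_\alpha(a)\in\tau_\alpha(e)\tau_\alpha(U)\iff\ran(\tau_\alpha(a))\in\tau_\alpha(e).
\]
Hence $\tau_\alpha(\ran(a))=\ran(\tau_\alpha(a))$. The same argument with $Ue$ applies to $\dom$, proving (G2). By \eqref{defined}, both sides of (G3) are now defined. Choose $U\in S_\beta$ containing $a$, and $V\in S$ containing $b$. The two sides lie in the bisection $\tau_\alpha(U\tau_\beta(V))=\tau_\alpha(U)\tau_{\alpha\beta}(V)$ and have the same range, so they are equal.
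\end{proof}

By~\cite[Lemmas 5.6 and 5.12]{HM}, the ultrafilters on any graded-Boolean inverse $\land$-semigroup $S$ form a graded Hausdorff ample groupoid $\GP(S)$, and $S\cong\Sg(\GP(S))$, by sending $s$ to the set of ultrafilters containing it. So Theorem~\ref{duality} also gives a bijection between the $E$-algebraic twists on $S$ and the twists on $\GP(S)$.

The original statement uses \emph{semi-algebraic} twists~\cite[Definition 3.8]{HMS}. These are the $E$-algebraic twists for which, in addition, $\tau_\alpha\inv(s\inv)=\tau_{\alpha\inv}(s)\inv$ for all $\alpha\in\Gamma$ and all $s\in S$. In the setting of Theorem~\ref{duality} this is automatic for $s\in S_\alpha$, since for $a\in\G_\alpha$ the elements $\tau_\alpha\inv(a\inv)$ and $\tau_{\alpha\inv}(a)\inv$ are a right and a left inverse of $a$ in $\G^\tau$. In other degrees it can fail, and so it cannot be part of the theorem.

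\begin{example}
Let $\G$ be the discrete group $\Z^2$, graded by its second coordinate, so that $\Sg(\G)$ is $\G$ with a zero adjoined. Put
\[
c(m,n):=mn(m+n),\qquad\tau_m(k,n):=(k+c(m,n),n).
\]
Conditions (G1) and (G2) hold as $\tau_m(0,0)=(0,0)$. Condition (G3) amounts to $c(n,p)+c(m,n+p)=c(m,n)+c(m+n,p)$, and both sides equal $\frac13((m+n+p)^3-m^3-n^3-p^3)$. Thus $\tau$ is a Zhang twist on $\G$. But for $s:=(0,-1)$ we have $\tau_1\inv(s\inv)=(-2,1)$, whereas $\tau_{-1}(s)\inv=(2,1)$. So the induced twist on $\Sg(\G)$ is not semi-algebraic.
\end{example}

\section{Algebras}\label{algebras}

Let $K$ be a commutative unital ring, and $\G$ a graded ample groupoid, not necessarily Hausdorff. The \emph{Steinberg algebra} $K\G$ is the span in $K^{\G}$ of the characteristic functions $1_U$ of compact open bisections, with the convolution product $1_U1_V=1_{UV}$; see~\cite{Steinberg}. Each such bisection is a finite disjoint union of homogeneous ones, so $K\G$ is graded, with $(K\G)_\beta$ spanned by the $1_U$ for $U\in\Sg(\G)_\beta$. Twists of graded algebras are defined by \eqref{twist}, with each $\tau_\alpha$ linear. We can now recover~\cite[Theorem 4.4]{HMS}.

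\begin{corollary}
If $\tau$ is a Zhang twist on $\G$, then $\tau_\alpha(f):=f\circ\tau_\alpha\inv$ defines a Zhang twist on $K\G$, and $K(\G^\tau)=(K\G)^\tau$.
\end{corollary}

\begin{proof}
The map $\tau_\alpha$ is linear and injective, and sends $1_U$ to $1_{\tau_\alpha(U)}$, so it is a graded bijection of $K\G$. By bilinearity, it suffices to check \eqref{twist}, and the agreement of the two products, on the functions $1_U$ with $U\in\Sg(\G)$. There both are assertions of Proposition~\ref{images}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV} M.\ Artin, J.\ Tate, and M.\ Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent.\ Math.\ \textbf{106} (1991), 335--388.

\bibitem{HM} R.\ Hazrat and Z.\ Mesyan, \emph{Graded Lawson--Stone duality}, arXiv:2510.06497.

\bibitem{HMS} R.\ Hazrat, Z.\ Mesyan, and B.\ Steinberg, \emph{Zhang twists for semigroups and groupoids, with applications to Steinberg algebras}, arXiv:2610.21005.

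\bibitem{Lawson} M.\ V.\ Lawson, \emph{Non-commutative Stone duality: inverse semigroups, topological groupoids and $C^*$-algebras}, Internat.\ J.\ Algebra Comput.\ \textbf{22} (2012), 1250058.

\bibitem{LW} F.\ Liu Lopez and C.\ Walton, \emph{Twists of graded algebras in monoidal categories}, arXiv:2311.18105.

\bibitem{Paterson} A.\ L.\ T.\ Paterson, \emph{Groupoids, Inverse Semigroups, and their Operator Algebras}, Progress in Mathematics \textbf{170}, Birkh\"auser, 1999.

\bibitem{Sierra} S.\ J.\ Sierra, \emph{$G$-algebras, twistings, and equivalences of graded categories}, Algebr.\ Represent.\ Theory \textbf{14} (2011), 377--390; arXiv:math/0608791.

\bibitem{Steinberg} B.\ Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv.\ Math.\ \textbf{223} (2010), 689--727.

\bibitem{Zhang} J.\ J.\ Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc.\ London Math.\ Soc.\ (3) \textbf{72} (1996), 281--311.

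\end{thebibliography}

\end{document}
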